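# Elementary equivalence of finite interpretations over arbitrary semirings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grädel and Mrkonjić asked over which semirings elementarily equivalent finite interpretations are isomorphic, and how elementary equivalence can be captured by a comparison game. We answer the first question for all commutative semirings. Elementary equivalence implies isomorphism exactly when $ac+bd=ad+bc$ forces $a=b$ or $c=d$, and the semiring contains no finite field of non-prime order. In that case a finite set of sentences, independent of the semiring, axiomatises every interpretation of a given size.

For the second question, we show that the bijection game is complete exactly for subsemirings of fields of characteristic zero. We then give a new Ehrenfeucht–Fraïssé game that is sound and complete over every idempotent semiring. Over the tropical semiring it becomes a linear program. Finally, we prove a Hintikka theorem for all commutative semirings and derive decision procedures for elementary equivalence.

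## 1. Introduction

Let $K$ be a commutative semiring with $0\ne1$, and let $\tau$ be a finite relational vocabulary. A *$K$-interpretation* $\pi_A$ assigns a value in $K$ to each literal $R\bar a$ and $\neg R\bar a$ over a universe $A$. **All universes in this paper are finite and nonempty.** An interpretation is *model-defining* if exactly one literal in each complementary pair has value $0$.

Formulas are in negation normal form. The value $\pi[\varphi]$ is obtained by reading $\vee,\exists$ as sums and $\wedge,\forall$ as products. Equalities and inequalities have value $1$ or $0$ [5]. We write $\pi_A\equiv\pi_B$ if all sentences have the same value in both interpretations, and $\pi_A\equiv_m\pi_B$ if this holds up to quantifier rank $m$. A set $\Phi$ *axiomatises* $\pi_A$ if every $K$-interpretation agreeing with $\pi_A$ on $\Phi$ is isomorphic to $\pi_A$.

### Previous results

Grädel and Mrkonjić [4] proved that $\equiv$ implies $\cong$ over the tropical and Viterbi semirings, $\mathbb N$ and $\mathbb N[X]$. Their axiomatisations are finite in the first two cases and infinite in the other two. They gave counterexamples for fully idempotent semirings with at least three elements, and for certain non-cancellative idempotent semirings, including $\mathbb B[X]$ and the absorptive polynomials $\mathbb S[X]$. They left open how to capture $\equiv$ by a game or a back-and-forth system.

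Brinke, Grädel and Mrkonjić [1] showed that the bijection game of Hella [6] captures $\equiv_m$ over $\mathbb N$ and $\mathbb N[X]$. They also designed a homomorphism game that is sound and complete over lattice semirings. They showed that the usual games are incomplete over the tropical, Viterbi and Łukasiewicz semirings, $\mathbb N^\infty$, $\mathbb W[X]$, $\mathbb B[X]$, $\mathbb S[X]$ and $\mathbb S^\infty[X]$. To my knowledge, neither a classification of all semirings nor a game for all idempotent semirings was known.

### New results

Call $K$ **prime** if
$$ac+bd=ad+bc\quad\Longrightarrow\quad a=b\ \text{ or }\ c=d .$$
This says that the trivial congruence is prime in the sense of Joó and Mincheva [7], a notion from tropical geometry.

**Theorem A (classification).** *There are finite sets of sentences $\Phi_{\tau,n}$, depending only on $\tau$ and $n$, such that the following are equivalent for every commutative semiring $K$.*

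1. *Elementarily equivalent $K$-interpretations are isomorphic.*
2. *This holds for model-defining interpretations of two unary predicates.*
3. *Every $K$-interpretation has a finite axiomatisation.*
4. *For all $\tau$ and $n$, the set $\Phi_{\tau,n}$ axiomatises every $n$-element $K$-interpretation of $\tau$.*
5. *$K$ is prime, and no subsemiring of $K$ is a finite field of non-prime order.*

This settles Questions (1)–(3) of [4] for every semiring.

**Theorem B (limits of local games).** *The $m$-round bijection game captures $\equiv_m$ over $K$ for all $m$ if and only if $K$ embeds in a field of characteristic zero.*

*Moreover, suppose that $K$ is not the Boolean semiring $\mathbb B$ and embeds in no field. Then there are model-defining $\pi_A\equiv_1\pi_B$ such that some element of $A$ has the same literal values as no element of $B$.*

A general game therefore cannot require Duplicator to match the elements that Spoiler chooses. Section 6 keeps the classical moves but changes the winning condition, giving a *weighted game* $W_m(\pi_A,\pi_B)$. Recall that $K$ is *idempotent* if $a+a=a$ for all $a$. It is then ordered by $a\le b\iff a+b=b$.

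**Theorem C (Ehrenfeucht–Fraïssé theorem).** *Let $K$ be idempotent. Duplicator wins $W_m(\pi_A,\pi_B)$ if and only if $\pi_A[\varphi]\le\pi_B[\varphi]$ for all sentences $\varphi$ of rank at most $m$. Hence $\pi_A\equiv_m\pi_B$ if and only if she wins in both directions.*

**Theorem D (Hintikka theorem).** *From $\tau,m,n$ one can compute a finite set $H$ of sentences of rank at most $m$ with the following property. Over any commutative semiring, two interpretations with at most $n$ elements are $m$-equivalent if and only if they agree on all sentences obtained from members of $H$ by raising the literal occurrences to arbitrary powers in $\mathbb N$.*

As consequences, $\equiv_m$ is decidable in polynomial time over the rational tropical semiring for fixed $m$ and $\tau$. Both $\equiv_m$ and $\equiv$ are decidable over $\mathbb B[X]$, $\mathbb S[X]$, $\mathbb N^\infty$, the rational Łukasiewicz semiring and every computable commutative ring.

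We do not treat infinite universes. For Question (4) of [4], on axiomatisation by a single sentence, we obtain a positive answer for $\mathbb N$ and $\mathbb N[X]$ but no classification.

## 2. Preliminaries

We often write $+$ and $\cdot$ for $\vee$ and $\wedge$. Empty sums and products are allowed, with values $0$ and $1$. This does not change $\equiv_m$, since under a quantifier they can be written $x\ne x$ and $x=x$. Thus a polynomial with natural coefficients, applied to formulas, is a formula.

For $\bar x=(x_1,\dots,x_k)$, list the equalities $x_i=x_j$ with $i<j$ as $E_1,E_2,\dots$, and put
$$\mathrm{dist}(\bar x)=\prod_t\neg E_t,\qquad \mathrm{rep}(\bar x)=\sum_t E_t\prod_{s<t}\neg E_s,\qquad \sigma_k=\forall\bar x\,\mathrm{rep}(\bar x).$$
In every semiring, dist and rep are the $0/1$ indicators of tuples without and with a repetition. So $\sigma_k$ has value $1$ if $|A|<k$, and $0$ otherwise.

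**Lemma 2.1.** *On interpretations with at most $n$ elements, $\equiv$ coincides with $\equiv_n$.*

*Proof.* The sentences $\sigma_k$ with $k\le n$ distinguish different sizes, so we may assume that both universes have exactly $n$ elements. When $\bar x=(x_1,\dots,x_k)$ is assigned distinct elements, we have
$$\exists y\,\varphi=\sum_i\varphi(\bar x,x_i)+\exists y\,\big(\mathrm{dist}(\bar x,y)\,\varphi\big),$$
$$\forall y\,\varphi=\prod_i\varphi(\bar x,x_i)\cdot\forall y\,\big(\mathrm{rep}(\bar x,y)+\mathrm{dist}(\bar x,y)\,\varphi\big).$$
For $k=n$ the quantified parts can be omitted. By induction, on distinct $k$-tuples every formula is equivalent to one of rank at most $n-k$. ∎

A characterisation of all $\equiv_m$ is therefore also a characterisation of $\equiv$ with a bounded number of rounds.

Call $K$ *cancellative* if $ac=bc$ and $c\neq0$ imply $a=b$. Such a semiring has no zero divisors and embeds in its semifield of fractions $F$. Clearing denominators shows that $K$ is prime if and only if $F$ is. Prime semirings are cancellative (take $d=0$), and subsemirings of fields are prime. Call $K$ *zero-sum-free* if $a+b=0$ implies $a=b=0$.

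**Lemma 2.2.** *Suppose $K$ is cancellative and embeds in no field. Then $F$ is zero-sum-free and the group $F^\times$ is torsion-free.*

*Proof.* If $a+b=0$ with $a\ne0$, then $1+b/a=0$, so $F$ is a field. This is excluded. If $z^k=1$ with $k\ge1$, then $s=1+z+\dots+z^{k-1}$ is nonzero and $zs=s$. Hence $z=1$. ∎

## 3. Proof of Theorem A

The implications (4)⇒(3)⇒(1)⇒(2) are immediate.

### 3.1 Necessity: (2)⇒(5)

**Lemma 3.1.** *If $K$ is not prime, there are $a\ne b$ and $c\ne d$ such that*
$$a^ic^j+b^id^j=a^id^j+b^ic^j\qquad\text{for all }i,j\ge0.\tag{3.1}$$

*Proof.* The equation is trivial when $i=0$ or $j=0$. If $K$ is not cancellative, choose $a\ne b$ and $c\ne0$ with $ac=bc$, and put $d=0$. Then $a^ic=b^ic$ for all $i$, which gives (3.1).

Otherwise $K$ is cancellative and, not being prime, embeds in no field. By Lemma 2.2 it is zero-sum-free. We claim that for any $a,b,c,d$ and $i\ge1$,
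$$ac+bd=ad+bc\quad\Longrightarrow\quad a^ic+b^id=a^id+b^ic.\tag{3.2}$$
We may assume $a\neq b$. Put $t_k=a^kb^{2i-1-k}$ for $0\le k<2i$. For a word $w=w_0\dots w_{2i-1}$ over $\{c,d\}$, let $S(w)=\sum_k t_kw_k$. Multiplying the hypothesis by $a^kb^{2i-2-k}$ gives
$$t_{k+1}c+t_kd=t_{k+1}d+t_kc .$$
So $S(w)$ is unchanged by swapping adjacent letters, and hence by any permutation of the letters.

Compare the word with $i$ letters $d$ followed by $i$ letters $c$ with its reverse. Setting $s=\sum_{k<i}a^kb^{i-1-k}$, we obtain
$$s\,(b^id+a^ic)=s\,(b^ic+a^id).$$
One of $a,b$ is nonzero, so $s\ne0$. Cancelling $s$ proves (3.2).

Now take any witness that $K$ is not prime. Apply (3.2), and then apply it again with the roles of the two pairs exchanged. ∎

**Proposition 3.2.** *If $K$ is not prime, there are elementarily equivalent model-defining interpretations on two elements such that no element of one has the same literal values as an element of the other.*

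*Proof.* Take $a,b,c,d$ from Lemma 3.1. If $a,b\ne0$, put $\alpha=(a,0)$ and $\beta=(b,0)$. Otherwise put $\alpha=(a,b)$ and $\beta=(b,a)$. In both cases $\alpha\ne\beta$, and each has exactly one zero coordinate. Define $\gamma,\delta$ from $c,d$ in the same way. The interpretations are:

| element | $\pi$ on $(P,\neg P)$ | $\pi$ on $(Q,\neg Q)$ | $\pi'$ on $(P,\neg P)$ | $\pi'$ on $(Q,\neg Q)$ |
|---|---|---|---|---|
| 1 | $\alpha$ | $\gamma$ | $\alpha$ | $\delta$ |
| 2 | $\beta$ | $\delta$ | $\beta$ | $\gamma$ |

Only $\pi\equiv\pi'$ needs proof. On the universe $\{1,2\}$, a sentence evaluates to a polynomial with natural coefficients in the eight literals. This polynomial is invariant under the involution $M\mapsto M^*$ that exchanges the two elements. It is therefore a sum of monomials with $M=M^*$ and binomials $M+M^*$.

Factor $M=M_PM_Q$ according to the predicate, and put
$$p=\pi(M_P),\quad p^*=\pi(M_P^*),\quad q=\pi(M_Q),\quad q^*=\pi(M_Q^*).$$
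Then $\pi(M)=pq$ and $\pi'(M)=pq^*$. These agree if $M=M^*$.

For a binomial we need $pq+p^*q^*=pq^*+p^*q$. A $P$-literal and its image under $*$ have values $(a,b)$, $(b,a)$ or $(0,0)$. Hence, up to order, $(p,p^*)=(za^i,zb^i)$ for some $z\in K$ and $i\ge0$. Likewise $(q,q^*)=(z'c^j,z'd^j)$ up to order. The required equation is (3.1) multiplied by $zz'$. ∎

**Proposition 3.3.** *Statement (2) fails if $K$ contains a finite field $\mathbb F_q$ of characteristic $p$ with $q>p$.*

*Proof.* Let $n=p(q-1)$ and $a\in\mathbb F_q\setminus\mathbb F_p$. On $n$ elements, let $\pi$ give value $a$ to all positive literals and $0$ to all negative ones. Define $\pi'$ in the same way with $a^p\neq a$. The two are not isomorphic.

By symmetry, a formula $\varphi(x)$ has the same value $z\in\mathbb F_q$ at every element of $\pi$. So $\exists x\varphi$ has value $nz=0$, and $\forall x\varphi$ has value $z^n\in\{0,1\}$. Thus every sentence $\psi$ has its value in $\mathbb F_p$. The Frobenius map is a homomorphism, so $\pi'[\psi]=\pi[\psi]^p=\pi[\psi]$. ∎

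### 3.2 Sufficiency: (5)⇒(4)

Put $\sigma_n$ and $\sigma_{n+1}$ into $\Phi_{\tau,n}$. They fix the size, so it suffices to compare interpretations $\pi,\pi'$ on $\{1,\dots,n\}$.

List the relational literals in the variables $\bar x=(x_1,\dots,x_n)$ as $L_1,\dots,L_r$. We may assume $r\ge1$. For $g\in S_n$, let $u_g\in K^r$ be the vector of their values in $\pi$ under $x_i\mapsto g(i)$. Define $v_g$ likewise for $\pi'$, and write $u=u_{\rm id}$ and $v=v_{\rm id}$. Each $u_g$ is a coordinate permutation of $u$, and each $v_g$ of $v$. It suffices to show that $u=v_g$ for some $g$.

We treat two cases. Each adds finitely many sentences to $\Phi_{\tau,n}$, and these sentences do not depend on $K$.

#### Case 1: $K$ embeds in no field

We use the elementary symmetric polynomials $e_k$. For their use in separating orbits over the tropical semiring, and for tropical invariants of permutation groups, see [2, 3].

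**Lemma 3.4.** *Let $K$ be prime and $y,z\in K^N$. If $e_k(y)=e_k(z)$ for $1\le k\le N$, then every $y_i$ equals some $z_j$.*

*Proof.* Work in the semiring $K\oplus K\iota$ with $\iota^2=1$. Its multiplication is the twisted product of [7]. Let $\Delta=\{a+a\iota:a\in K\}$. A product lies in $\Delta$ if one of its factors does, and primeness of $K$ is exactly the converse. Now
$$\prod_j(y_i+z_j\iota)=\sum_{k=0}^N y_i^{N-k}e_k(z)\,\iota^k=\prod_j(y_i+y_j\iota)\in\Delta .$$
So some factor $y_i+z_j\iota$ lies in $\Delta$. ∎

Let $N=n!$. For $I\subseteq\{1,\dots,r\}$ and $1\le t\le rN$, put $\ell_{I,t}=\prod_{i\in I}L_i^{\,t^i}$. We regard this both as a formula in $\bar x$ and as a monomial function on $K^r$. For each such $\ell$ and each $1\le k\le N$, add the sentence
$$\exists\bar x\Big(\mathrm{dist}(\bar x)\sum_{(h_1,\dots,h_k)}\ \prod_{j=1}^k\ell\big(x_{h_j(1)},\dots,x_{h_j(n)}\big)\Big).$$
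The sum ranges over tuples of distinct permutations with $h_1=\mathrm{id}$. As $g$ ranges over $S_n$, the tuple $(gh_1,\dots,gh_k)$ runs exactly once through all $k$-tuples of distinct permutations. So the value of the sentence in $\pi$ is
$$k!\cdot e_k\big(\ell(u_g):g\in S_n\big).$$

Suppose $\pi$ and $\pi'$ agree on these sentences. By Lemma 2.2, $k!\neq0$ in $K$, so it can be cancelled. Let $I$ be the support of $u$. By Lemma 3.4, for each $t$ there is a $g$ with
$$\ell_{I,t}(u)=\ell_{I,t}(v_g).$$
Some $g$ works for $r$ different values of $t$. The left side is nonzero, so $v_{g,i}\neq0$ for $i\in I$.

Put $q_i=u_i/v_{g,i}\in F^\times$ for $i\in I$, and $q_i=1$ otherwise. Then $\prod_i q_i^{\,t^i}=1$ for $r$ distinct positive integers $t$. The integer matrix $(t^i)$ has nonzero determinant by Vandermonde's formula, so each $q_i$ has finite order. By Lemma 2.2, $q_i=1$.

Thus $v_g$ agrees with $u$ on the support of $u$. In particular, $v$ has at least as many nonzero coordinates as $u$. By symmetry the two numbers are equal, and so $v_g=u$.

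#### Case 2: $K$ is a subsemiring of a field $F$

On $n$-element universes, each sentence $\varphi$ evaluates to a polynomial $p_\varphi\in\mathbb N[z_1,\dots,z_r]$. By Hilbert's basis theorem, the ideal of $\mathbb Z[\bar z,\bar z']$ generated by all differences $p_\varphi(\bar z)-p_\varphi(\bar z')$ is generated by finitely many of them. Add the corresponding sentences to $\Phi_{\tau,n}$. Agreement on them implies $\pi\equiv\pi'$, which we now assume.

For any formula $\theta(\bar x)$, the sentence
$$\mathrm{Nm}(\theta)=\forall\bar x\,\big(\mathrm{rep}(\bar x)+\mathrm{dist}(\bar x)\,\theta(\bar x)\big)$$
evaluates to the product of the values of $\theta$ over all enumerations of the universe. Let $C\subseteq K$ be the set of values of sentences. It is a subsemiring, and it is the same for $\pi$ and $\pi'$.

*Suppose $C$ is infinite.* Apply Nm to $\psi_0+\sum_i\psi_iL_i$, where the $\psi_i$ are arbitrary sentences. This shows that the polynomials
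$$\prod_g\Big(T_0+\sum_iT_i\,u_{g,i}\Big)\qquad\text{and}\qquad\prod_g\Big(T_0+\sum_iT_i\,v_{g,i}\Big)$$
agree on $C^{r+1}$. They are therefore equal in $F[T_0,\dots,T_r]$. As in the classical resolvent argument, unique factorisation gives $u=v_g$ for some $g$.

*Suppose $C$ is finite.* Then $F$ has characteristic $p>0$. An element of $K$ that is algebraic over $\mathbb F_p$ generates a finite field inside $K$, so by (5) it lies in $\mathbb F_p$.

We claim that no coordinate $u_i$ is transcendental over $\mathbb F_p$. Otherwise, extend the degree valuation of $\mathbb F_p(u_i)$ to a valuation $w$ of $F$ with $w(u_i)<0$. Consider the residues of those $u_{g,i}$ with $w(u_{g,i})\ge0$. There are finitely many, so some monic irreducible $f\in\mathbb F_p[T]$ vanishes at none of them.

Then $w(f(u_{g,i}))$ is zero when $w(u_{g,i})\ge0$, and negative otherwise. Lift the coefficients of $f$ to $\mathbb N$. The value $\prod_gf(u_{g,i})$ of $\mathrm{Nm}(f(L_i))$ has negative valuation. Its powers are infinitely many elements of $C$, a contradiction.

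Hence $u\in\mathbb F_p^r$, and likewise $v\in\mathbb F_p^r$. Choose a polynomial $\theta$ over $\mathbb F_p$ whose only zero in $\mathbb F_p^r$ is $u$. The sentence $\mathrm{Nm}(\theta(L_1,\dots,L_r))$ vanishes in $\pi$, hence in $\pi'$. So $v_g=u$ for some $g$. This completes the proof of Theorem A. ∎

### 3.3 Consequences

**Idempotent semirings.** An idempotent semiring is prime if and only if it is cancellative and totally ordered [7, Section 2]. It contains no field. So these are exactly the idempotent semirings over which $\equiv$ implies $\cong$.

**Rings.** The rings satisfying (5) are the integral domains with no finite subfield of non-prime order. They include $\mathbb Z$, $\mathbb R$, $\mathbb C$ and $\mathbb F_p[t]$, but not $\mathbb F_4$.

**Finite semirings.** By Lemma 2.2, only $\mathbb B$ and the prime fields satisfy (5).

**Cancellation is not enough.** The subsemiring $\{(0,0)\}\cup\mathbb N_{>0}^2$ of $\mathbb N^2$ admits both additive and multiplicative cancellation. It is not prime: take $a=(2,1)$, $c=(1,2)$ and $b=d=(1,1)$.

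**Single sentences.** The map $(x,y)\mapsto(x+y)^2+x$ is injective on $\mathbb N^2$. Evaluating at natural points shows that it is injective on $\mathbb N[X]^2$ as well. Iterating it combines $\Phi_{\tau,n}$ into one sentence that axiomatises every $n$-element interpretation over $\mathbb N$ or $\mathbb N[X]$.

## 4. Proof of Theorem B

In each round of the bijection game, Duplicator chooses a bijection $A\to B$, losing if there is none, and Spoiler selects one of its pairs. She wins if the selected pairs preserve equalities and the values of all literals. A win in $m$ rounds implies $\equiv_m$ over every semiring, because her bijections match summands and factors [1]. The issue is the converse.

### Subsemirings of a field $F$ of characteristic zero

Suppose $(\pi_A,\bar a)\equiv_{k+1}(\pi_B,\bar b)$. For $a\in A$, the map $t_a:\varphi\mapsto\pi_A[\varphi(\bar a,a)]$ is a homomorphism into $(F,\cdot)$ from the monoid of formulas of rank at most $k$ under conjunction. Define $t_b$ likewise for $b\in B$. Existential quantification gives $\sum_at_a=\sum_bt_b$.

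Distinct monoid homomorphisms into a field are linearly independent (Dedekind–Artin). Since the characteristic is zero, each homomorphism occurs equally often on both sides. This gives a bijection that preserves $\equiv_k$, and Duplicator wins by induction.

### The Boolean semiring and fields of characteristic $p$

Use the empty vocabulary. Over $\mathbb B$, sets of sizes $1$ and $2$ are $1$-equivalent. In characteristic $p$, sets of sizes $p$ and $p^2$ are $1$-equivalent: a quantifier-free $\theta(x)$ has a constant value $z\in\mathbb F_p$, so in both sets $\exists x\theta$ has value $0$ and $\forall x\theta$ has value $z$. In each case there is no bijection.

### All other semirings

It remains to prove the second assertion of Theorem B. If $K$ is not prime, use Proposition 3.2. So let $K\ne\mathbb B$ be prime and embed in no field.

Say that $c$ *absorbs* $x$ if $c+x=c$. This relation is transitive and is preserved when both elements are multiplied by the same factor.

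*Step 1: some $c$ absorbs some $x\notin\{0,c\}$.* If addition were cancellative, $K$ would embed in its ring of differences, which is a domain by primeness. So $a+c=b+c$ for some $c$ and some $a\ne b$, where we may assume $a\neq0$. Then
$$a(a+c)+bc=a(b+c)+bc=ac+b(a+c).$$
Primeness, applied to the pairs $(a,b)$ and $(a+c,c)$, gives $a+c=c$. If $a\ne c$, we are done. Otherwise cancellation gives $1+1=1$. Choose $s\notin\{0,1\}$. Then $1+s$ absorbs both $1$ and $s$, and differs from at least one of them.

*Step 2: four elements on the same side of $1$.* In the semifield $F$, put $\varepsilon=x/c\notin\{0,1\}$. Then $1$ absorbs every positive power of $\varepsilon$, and $c^8\varepsilon^j\in K$ for $0\le j\le8$. Let $y=c^8\varepsilon^4$. Since $y$ absorbs $y\varepsilon^2$,
$$(1+y\varepsilon)(y+\varepsilon)+y=(1+y\varepsilon)\,y+(y+\varepsilon).$$
By primeness, $1$ absorbs $y\varepsilon$ or $y$ absorbs $\varepsilon$.

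Put $z=y\varepsilon$ in the first case and $z=c^8$ in the second. The elements $z_j=z\varepsilon^j$ for $0\le j\le3$ are nonzero and lie in $K$. They are distinct by Lemma 2.2. In the first case $1$ absorbs them all. In the second case they all absorb $1$.

*Step 3: the interpretations.* Give $P$ the values $(z_0,z_1,z_3)$ in $\pi_A$ and $(z_0,z_2,z_2)$ in $\pi_B$. Give $\neg P$ the value $0$ everywhere.

A quantifier-free $\theta(x)$ evaluates to $f(Px)$ for some $f\in\mathbb N[T]$. By Step 2, there are $k,e\in\mathbb N$ with $f(z_j)=kz_j^e$ for all $j$: take the lowest term of $f$ in the first case and the highest in the second.

The values of $\forall x\theta$ agree because $0+1+3=0+2+2$. The values of $\exists x\theta$ are both $kz^e$ if $e\ge1$, and both $3k$ if $e=0$. Hence $\pi_A\equiv_1\pi_B$, although $z_1$ does not occur in $\pi_B$. ∎

## 5. Trees, strategies and the proof of Theorem D

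### 5.1 A normal form

Fix $m$. For $0\le k\le m$, a *$k$-tree* is a finite rooted tree whose root is assigned depth $k$ and whose nodes have depth at most $m$. The children of each node $v$ are divided into a set $E(v)$ of $\exists$-children and a set $U(v)$ of $\forall$-children. Either set may be empty.

A *weighting* assigns to each node $v$ of depth $j$ a finite product $\lambda_v$ of literals in $x_1,\dots,x_j$. Repetitions are allowed, and from now on equalities and inequalities count as literals. Define $\chi_v=\lambda_v$ at depth $m$. At depth $j<m$, define
$$\chi_v=\lambda_v\cdot\prod_{w\in E(v)}\big(\exists x_{j+1}\,\chi_w\big)\cdot\forall x_{j+1}\sum_{w\in U(v)}\chi_w .\tag{5.1}$$
For a weighted tree $T$, let $\chi_T$ be the formula at its root.

The *product* $TT'$ of two weighted $k$-trees is defined recursively. Its root label is the product of the two root labels. Its $\exists$-subtrees are those of $T$ together with those of $T'$. Its $\forall$-subtrees are the products $SS'$, one for each pair of a $\forall$-subtree $S$ of $T$ and a $\forall$-subtree $S'$ of $T'$. By distributivity, $\chi_{TT'}$ is equivalent to $\chi_T\chi_{T'}$ over every semiring.

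**Lemma 5.1.** *Every formula of rank at most $m-k$ with free variables among $x_1,\dots,x_k$ is equivalent, over all semirings, to a finite sum of formulas $\chi_T$ of weighted $k$-trees.*

*Proof.* Use induction on the formula. The *unit tree*, a path of $\forall$-children down to depth $m$ with empty labels, has value $1$. Changing its root label gives any literal. Sums are immediate, and products follow from the product of trees.

An existential quantifier distributes over sums, and $\exists x_{k+1}\chi_T$ is obtained by attaching $T$ as an $\exists$-subtree to the root of the unit tree. Finally, $\forall x_{k+1}\sum_i\chi_{T_i}$ is given by a root with $\forall$-subtrees $T_i$. ∎

A $0$-tree $T$ and a set $A$ define a game. Its positions are the pairs $(v,\bar a)$ where $v$ has depth $k$ and $\bar a\in A^k$. At depth $k<m$, Spoiler has two kinds of moves:

- he chooses $w\in E(v)$, and Duplicator answers with some $a\in A$;
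- he chooses $a\in A$, and Duplicator answers with some $w\in U(v)$.

The next position is $(w,\bar aa)$. A *strategy* $s$ prescribes one answer to each move at each position that it reaches from the root. We identify $s$ with the set of positions it reaches. Given a weighting, put
$$\pi_A(s)=\prod_{(v,\bar a)\in s}\pi_A[\lambda_v(\bar a)].$$
Expanding (5.1) by distributivity gives
$$\pi_A[\chi_T]=\sum_s\pi_A(s).\tag{5.2}$$
This is an instance of the sum-of-proof-trees principle of Grädel and Tannen [5].

### 5.2 Inclusion–exclusion without subtraction

Let $\Omega$ be a finite set and let $f,g:\Omega\to K$. Write $f(Z)=\sum_{s\in Z}f(s)$. Call $Z\subseteq\Omega$ *balanced* if $f(Z)=g(Z)$.

**Lemma 5.2.** *If every intersection of one or more of the sets $Z_1,\dots,Z_t$ is balanced, then so is their union.*

*Proof.* Suppose $Y$, $Z$ and $Y\cap Z$ are balanced. Then
$$\begin{aligned}f(Y\cup Z)&=f(Y\setminus Z)+g(Z)\\&=f(Y\setminus Z)+f(Y\cap Z)+g(Z\setminus Y)\\&=g(Y)+g(Z\setminus Y)=g(Y\cup Z).\end{aligned}$$
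The general case follows by induction on $t$, using $(\bigcup_{i<t}Z_i)\cap Z_t=\bigcup_{i<t}(Z_i\cap Z_t)$. ∎

### 5.3 Bounding the branching

Call a $0$-tree *$n$-narrow* if each node of depth $k$ has at most $n^{n^k}$ $\exists$-children and at most $n^{k+1}$ $\forall$-children.

**Proposition 5.3.** *Let $|A|,|B|\le n$. If $\pi_A$ and $\pi_B$ agree on $\chi_T$ for all weighted $n$-narrow trees $T$, then $\pi_A\equiv_m\pi_B$.*

*Proof.* By Lemma 5.1, it suffices to prove agreement on $\chi_T$ for every weighted $0$-tree $T$. Let $N_k$ be the number of nodes of depth $k$. We use induction on $(N_1,\dots,N_m)$ in the lexicographic order.

Let $\Omega$ be the disjoint union of the strategies for $(T,A)$ and those for $(T,B)$. Let $f(s)=\pi_A(s)$ on the first part and $f(s)=0$ on the second. Define $g$ symmetrically from $\pi_B$. By (5.2), we must show that $\Omega$ is balanced. For narrow $T$ this is the hypothesis. Otherwise some node $v$, of depth $k$, violates a bound. Every strategy contains at most $n^k$ positions at $v$.

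*Case $|U(v)|>n^{k+1}$.* For $w\in U(v)$, let $Z_w$ be the set of strategies that never use $w$. A strategy uses at most $n^k\cdot n$ members of $U(v)$, so these sets cover $\Omega$.

An intersection of sets $Z_w$ consists of the strategies for the tree obtained by deleting the corresponding subtrees. That tree is lexicographically smaller, so the intersection is balanced. Lemma 5.2 applies.

*Case $|E(v)|>n^{n^k}$.* For distinct $w,w'\in E(v)$, let $Z_{w,w'}$ be the set of strategies that answer $w$ and $w'$ by the same element at each of their positions at $v$. Given a strategy, each $w\in E(v)$ determines a function from its positions at $v$ to the universe. There are at most $n^{n^k}$ such functions, so the sets $Z_{w,w'}$ cover $\Omega$.

An intersection of these sets is described by a partition $\mathcal P$ of $E(v)$ with at least one non-singleton block. It consists of the strategies that, at each position at $v$, answer all members of a block alike. The total weight of these strategies, on either side, obeys the recursion (5.1), except that at $v$ the existential factor becomes
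$$\prod_{J\in\mathcal P}\exists x_{k+1}\prod_{w\in J}\chi_w .$$
So the total weight is the value of $\chi_{T'}$, where $T'$ replaces the subtrees in each block by their product. The tree $T'$ has the same nodes up to depth $k$ and fewer nodes at depth $k+1$. By induction the intersection is balanced, and Lemma 5.2 applies again. ∎

*Proof of Theorem D.* There are finitely many $n$-narrow trees. Label every node of depth $k$ by the product of all literals in $x_1,\dots,x_k$, and let $H$ be the set of resulting sentences $\chi_T$. Every weighting arises by raising these literal occurrences to powers in $\mathbb N$. Apply Proposition 5.3. ∎

### 5.4 Decidability

**Corollary 5.4.** *The relations $\equiv_m$ (with $m$ part of the input) and $\equiv$ are decidable over $\mathbb B[X]$, $\mathbb S[X]$, the rational Łukasiewicz semiring, every computable commutative ring, and $\mathbb N^\infty$.*

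*Proof.* By Lemma 2.1, Proposition 5.3 and (5.2), we must decide finitely many computable conditions of the form
$$\sum_s\prod_{j\in J}\alpha_{s,j}^{\,e_j}=\sum_t\prod_{j\in J}\beta_{t,j}^{\,e_j}\qquad\text{for all }e\in\mathbb N^J.\tag{5.3}$$
Here $j$ ranges over pairs of a node and a literal, and the $\alpha_{s,j}$ and $\beta_{t,j}$ are given elements of $K$.

*Polynomials.* In $\mathbb B[X]$, regard a polynomial as a finite set of exponent vectors. A vector $z$ belongs to $\prod_j\alpha_j^{e_j}$ if and only if there are $k_{j,\mu}\in\mathbb N$, for $\mu\in\alpha_j$, with
$$\sum_\mu k_{j,\mu}=e_j\ \text{ for all }j\qquad\text{and}\qquad\sum_{j,\mu}k_{j,\mu}\,\mu=z.$$
So (5.3) is a sentence of Presburger arithmetic, which is decidable. An element of $\mathbb S[X]$ is determined by the upward closure of its exponent vectors, so the same argument works with $\le z$ in place of $=z$.

*Łukasiewicz semiring.* Here addition is maximum, and $\prod_j\alpha_j^{e_j}=\max\{0,\,1-\sum_je_j(1-\alpha_j)\}$. After clearing denominators, (5.3) is again a Presburger sentence.

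*Rings.* Let $R$ be the total number of summands. In each variable $e_j$, the difference of the two sides satisfies a monic linear recurrence of order $R$. So it suffices to test the vectors with all $e_j<R$.

*The semiring $\mathbb N^\infty$.* Fix the support of $e$, and write its nonzero coordinates as $1+e'_j$. Each summand is then always $0$, always $\infty$, or a product of powers of natural numbers. If $\infty$ occurs, the answer is immediate. Otherwise the recurrence argument applies in $\mathbb Z$. ∎

## 6. The weighted Ehrenfeucht–Fraïssé game

In this section $K$ is idempotent. Sums are then suprema, and both operations are monotone.

### 6.1 The game

Consider the moves of the classical $m$-round game on $A$ and $B$. The *trace* of a partial play of $k\le m$ rounds is
$$h=((Q_1,a_1),\dots,(Q_k,a_k)).$$
Here $a_i$ is the element of $A$ played in round $i$, and $Q_i$ is $\exists$ or $\forall$ according to whether Spoiler moved in $A$ or in $B$. Write $\bar a_h=(a_1,\dots,a_k)$.

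The traces form a $0$-tree $T_A$. The node $h$ has $\exists$-children $h(\exists,a)$ and $\forall$-children $h(\forall,a)$, for $a\in A$. The game of Section 5.1 on $(T_A,B)$ has exactly the classical moves, and its positions $(h,\bar b)$ are the partial plays.

The game $W_m(\pi_A,\pi_B)$ is played as follows.

1. Spoiler announces a weighting $\mu$ of $T_A$. His score is $\prod_h\pi_A[\mu_h(\bar a_h)]$.
2. Duplicator announces a set $S$ of strategies for the classical moves. Her score is
$$\sum_{s\in S}\ \prod_{(h,\bar b)\in s}\pi_B[\mu_h(\bar b)].$$
3. Duplicator wins if her score is at least Spoiler's.

Thus she may make up for a loss in one play by a gain in another. If $K$ is totally ordered, a single strategy suffices.

For ordinary Boolean structures, Spoiler's best weighting lists all true literals at every trace. The condition then says that some strategy produces only partial isomorphisms. So Theorem C contains the classical theorem for finite structures.

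### 6.2 Proof of Theorem C

For a weighting $\mu$ of $T_A$, let $\eta_h$ be the formula (5.1) at the node $h$, and let $\eta$ be the sentence at the root. By (5.2), Duplicator's best possible score is $\pi_B[\eta]$.

Suppose first that $\pi_A[\varphi]\le\pi_B[\varphi]$ for all sentences of rank at most $m$. The copying strategy $\{(h,\bar a_h):h\in T_A\}$ for $(T_A,A)$ has weight equal to Spoiler's score. So his score is at most $\pi_A[\eta]\le\pi_B[\eta]$, and Duplicator wins.

Conversely, suppose Duplicator wins. By Lemma 5.1, (5.2) and idempotence, it suffices to prove
$$\pi_A(r)\le\pi_B[\chi_T]$$
for every $0$-tree $T$ with weighting $\lambda$ and every strategy $r$ for $(T,A)$.

For a trace $h$, let $V_h$ be the set of nodes $v$ of $T$ such that $(v,\bar a_h)\in r$ and the path to $v$ has the same sequence of quantifiers as $h$. Since $r$ is a strategy, the following hold for $h$ of length less than $m$.

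- **(i)** Every $\exists$-child of a node of $V_h$ lies in exactly one of the sets $V_{h(\exists,a)}$, and these sets contain nothing else.
- **(ii)** Each set $V_{h(\forall,a)}$ consists of exactly one $\forall$-child of each node of $V_h$.

Let Spoiler play $\mu_h=\prod_{v\in V_h}\lambda_v$. His score is $\pi_A(r)$, so $\pi_A(r)\le\pi_B[\eta]$.

We claim that for all $h$ and $\bar b$, with all formulas evaluated in $\pi_B$,
$$\eta_h(\bar b)\le\prod_{v\in V_h}\chi_v(\bar b).\tag{6.1}$$
At depth $m$ the two sides are equal. At smaller depths we use downward induction and compare the three factors of (5.1). The labels agree by the definition of $\mu_h$.

For the existential factor, the induction hypothesis and (i) give
$$\prod_a\sum_b\eta_{h(\exists,a)}(\bar bb)\ \le\ \prod_a\sum_b\prod_{w\in V_{h(\exists,a)}}\chi_w(\bar bb)\ \le\ \prod_{v\in V_h}\prod_{w\in E(v)}\sum_b\chi_w(\bar bb).$$

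For the universal factor, the induction hypothesis and (ii) give, for all $a$ and $b$,
$$\eta_{h(\forall,a)}(\bar bb)\le\prod_{v\in V_h}\sum_{w\in U(v)}\chi_w(\bar bb).$$
By idempotence, the sum over $a$ satisfies the same bound. Taking the product over $b$ completes the proof of (6.1).

At the root, (6.1) reads $\pi_B[\eta]\le\pi_B[\chi_T]$. Hence $\pi_A(r)\le\pi_B[\chi_T]$. ∎

### 6.3 The tropical semiring: fractional back-and-forth systems

Let $K=([0,\infty],\min,+,\infty,0)$, which is isomorphic to the Viterbi semiring. In this subsection, sums, products and inequalities are the ordinary ones on $[0,\infty]$, with $0\cdot\infty=0$.

A *fractional $m$-back-and-forth system* from $\pi_A$ to $\pi_B$ assigns a real number $p(h,\bar b)\ge0$ to each partial play, with value $1$ at the empty play, subject to three conditions:
$$\begin{aligned}
&\text{(forth)}&&\sum_{b\in B}p\big(h(\exists,a),\bar bb\big)=p(h,\bar b)&&\text{for all }a\in A,\\
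&\text{(back)}&&\sum_{a\in A}p\big(h(\forall,a),\bar bb\big)=p(h,\bar b)&&\text{for all }b\in B,\\
&\text{(cost)}&&\sum_{\bar b}p(h,\bar b)\,\pi_B[L(\bar b)]\le\pi_A[L(\bar a_h)].
\end{aligned}$$
The first two apply to all partial plays of length less than $m$. The third applies to every trace $h$, of length $k\le m$, and every literal $L$ in $x_1,\dots,x_k$.

**Theorem 6.1.** *Two tropical interpretations are $m$-equivalent if and only if there are fractional $m$-back-and-forth systems in both directions. For fixed $m$ and $\tau$, and values that are rational or $\infty$, this is decidable in polynomial time.*

*Proof.* Let $J$ be the set of pairs $j=(h,L)$ of a trace and a literal. For each strategy $s$, put
$$\alpha_j=\pi_A[L(\bar a_h)],\qquad\beta_{s,j}=\sum_{\bar b:\,(h,\bar b)\in s}\pi_B[L(\bar b)].$$
A weighting is a vector $e\in\mathbb N^J$. The semiring order reverses the numerical order. So Duplicator wins $W_m(\pi_A,\pi_B)$ if and only if

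> (a) for every $e\in\mathbb N^J$ there is a strategy $s$ with $e\cdot\beta_s\le e\cdot\alpha$.

We show that (a) is equivalent to

> (b) there is a probability distribution on strategies with $\mathbb E[\beta_{s,j}]\le\alpha_j$ for all $j$.

Averaging shows that (b) implies (a). Now assume (a). Let $J_0=\{j:\alpha_j<\infty\}$, and let $S_0$ be the set of strategies $s$ for which $\beta_s$ is finite on $J_0$. Applying (a) to the indicator vector of $J_0$ shows that $S_0\ne\varnothing$.

If (b) fails, then in $\mathbb R^{J_0}$ the convex hull of $\{\beta_s:s\in S_0\}$ is disjoint from $\{y:y\le\alpha\}$. Strict separation gives a vector $e\ge0$ with $e\cdot\beta_s>e\cdot\alpha$ for all $s\in S_0$. After a small perturbation and scaling, the coordinates of $e$ are positive integers. Extend $e$ by zero outside $J_0$. Every strategy outside $S_0$ then has $e\cdot\beta_s=\infty$. This contradicts (a).

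It remains to pass between distributions and fractional systems, as in the sequence form of extensive games [8]. Given a distribution as in (b), the numbers $p(h,\bar b)=\Pr[(h,\bar b)\in s]$ form a fractional system.

Conversely, let $p$ be a fractional system. At each position with $p>0$, let Duplicator answer each move independently. She chooses each answer with probability equal to $p$ of the resulting position divided by $p$ of the current one. By (forth) and (back), this defines a random strategy. It reaches each position $(h,\bar b)$ with probability $p(h,\bar b)$, so (cost) gives (b).

Theorem C now yields the first assertion. For the second, drop the cost constraints whose right side is $\infty$. In the remaining ones, set to zero every variable with coefficient $\infty$. What is left is a rational linear program of polynomial size, with at most $\sum_{k\le m}(2|A||B|)^k$ variables. ∎

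**Example.** Let a unary predicate have costs $(0,1,3)$ in $\pi_A$ and $(0,2,2)$ in $\pi_B$, and let its negation have cost $\infty$. Spoiler wins the classical one-round game.

For a fractional system from $\pi_A$ to $\pi_B$, answer every move in $A$ by the element of cost $0$. Answer the cost-$0$ element of $B$ by the cost-$0$ element of $A$. Answer each cost-$2$ element by the elements of costs $1$ and $3$, with probabilities $1/4$ and $3/4$. The expected costs charged to these two elements are exactly $1$ and $3$.

In the other direction, proceed likewise, answering each of the elements of costs $1$ and $3$ by the two cost-$2$ elements with equal probability. Hence $\pi_A\equiv_1\pi_B$.
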